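\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Perelman's estimates without positivity]{Perelman's Estimates for the Twisted K\"ahler-Ricci Flow without Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\del}}
\newcommand{\ddb}{i\del\dbar}
\newcommand{\osc}{\mathrm{osc}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
We determine what remains of Perelman's estimates when the K\"ahler-Ricci flow is twisted by a closed $(1,1)$-form of arbitrary sign. The Ricci potential grows at most linearly in time, and its gradient and the twisted scalar curvature grow at most exponentially. All three orders of growth are attained by a line segment of initial metrics on $\CP^1$. In particular, the sign condition in the estimates of Collins-Sz\'ekelyhidi cannot be removed.
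\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the K\"ahler-Ricci flow on Fano manifolds rests on Perelman's bounds for the Ricci potential and the scalar curvature \cite{ST}. Collins-Sz\'ekelyhidi \cite{CS} extended these bounds to the flow twisted by a non-negative form. Here we ask what happens when the form has no sign. Let $M$ be a compact K\"ahler manifold of dimension $n$.

\begin{defn}
Let $\alpha$ be a smooth closed real $(1,1)$-form such that the class $2\pi c_1(M)-[\alpha]$ contains a K\"ahler metric $\omega_0$. The twisted K\"ahler-Ricci flow from $\omega_0$ is the solution of
\begin{equation}\label{eq:flow}
\frac{\del}{\del t}\omega=\omega+\alpha-\Ric(\omega),\qquad \omega(0)=\omega_0.
\end{equation}
Its Ricci potential $u$ and twisted scalar curvature $S$ are given by
\[
\ddb u=\omega+\alpha-\Ric(\omega),\qquad \int_M e^{-u}\omega^n=\int_M\omega^n,\qquad S=R-\Tr_\omega\alpha .
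\]
\end{defn}

Thus $S=n-\Delta u$. The flow exists for all time, whatever the sign of $\alpha$, by the argument of Cao \cite{Cao}. Allowing $\alpha$ to be negative matters because the flow is then available in every K\"ahler class on every compact K\"ahler manifold, whereas $\alpha\geq 0$ forces $M$ to be Fano.

For $\alpha\geq 0$ it is shown in \cite[Theorem 3]{CS} that
\begin{equation}\label{eq:pman}
|u|+|\nabla u|^2+|S|\leq C\qquad\text{for all }t\geq0,
\end{equation}
with a single constant $C$ for all $\omega_0$ in a compact family. This uniformity is what allows the continuity argument in the initial metric, due to Tian-Zhu \cite{TZ}, to prove convergence of the flow. Positivity of $\alpha$ enters the proof of \eqref{eq:pman} through the monotonicity of the entropy, the weighted Poincar\'e inequality and the gradient estimate. It is natural to wonder whether it is needed for the result or only for the method. Our main theorem shows that it is needed for the result.

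\begin{thm}\label{thm:main}
Let $M=\CP^1$, with $\Ric(\omega_{FS})=\omega_{FS}$, and let $\alpha=(1-a)\omega_{FS}$ with $a>2$. There are K\"ahler metrics $\omega^0,\omega^1\in 2\pi c_1(M)-[\alpha]$ and constants $c,T_0>0$ with the following property. For each $T\geq T_0$ there is an $s\in[0,1]$ such that the flow starting from $(1-s)\omega^0+s\omega^1$ satisfies, at time $T$,
\[
\sup_M u\geq cT,\qquad \sup_M|\nabla u|^2\geq e^{cT},\qquad \sup_M S\geq e^{cT}.
\]
\end{thm}

These are the worst possible orders of growth, in any dimension.

\begin{thm}\label{thm:upper}
Let $M$ and $\alpha$ be arbitrary, and let $\omega_0$ range over a $C^\infty$-compact family of K\"ahler metrics in $2\pi c_1(M)-[\alpha]$. There is a constant $C$ such that, for all $t\geq0$,
\[
|u|\leq C(1+t),\qquad |\nabla u|^2+|S|\leq e^{C(1+t)}.
\]
\end{thm}

The substitution $\tau=1-e^{-t}$, $\tilde\omega=(1-\tau)\omega$ turns \eqref{eq:flow} into the equation $\del_\tau\tilde\omega=\alpha-\Ric(\tilde\omega)$, which becomes singular at $\tau=1$. The bound on $S$ in \eqref{eq:pman} becomes the Type I bound $\tilde S\leq C/(1-\tau)$. For the untwisted flow, Type I estimates at general finite time singularities are the subject of recent work of Jian-Song \cite{JS1,JS2}. In the twisted setting we obtain the following.

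\begin{cor}\label{cor:typeI}
Let $N$ be any compact K\"ahler manifold. On $\CP^1\times N$ there are a twisting form, a segment of initial metrics and constants $0<c<C$ such that
\[
(1-\tau)^{-1-c}\leq \max_s\,\max_{\CP^1\times N}\tilde S(\tau)\leq(1-\tau)^{-1-C}
\]
for $\tau$ close to $1$. Here $s$ is the parameter along the segment.
\end{cor}

Twisted flows with no sign condition have been studied on finite time intervals, for instance by Guedj-Zeriahi \cite{GZ} and Chu-Lee-Tam \cite{CLT}. On a Riemann surface, \eqref{eq:flow} is the mean field flow of Cast\'eras \cite{Cas}. The condition $a>2$ says that the mean field parameter exceeds $16\pi$, and it is familiar from the elliptic theory that the area can then concentrate at two points (see Djadli \cite{Dj}). The reduction to an equation for the moment map, which we use below, goes back to Koiso \cite{Koi}. Large curvature produced by the disappearance of a region of small area also occurs in the non-compact Ricci flows of Giesen-Topping \cite{GT}.

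Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, by combining standard techniques. In Section~\ref{sec:sym} we construct explicit barriers for rotationally symmetric solutions. They show that the flow from $\omega^0$ forms a bubble at each pole, that the flow from $\omega^1$ forms only one, and that this one bubble is present for every $s$. In Section~\ref{sec:fail} we choose $s$ so that the other bubble is about to disappear at time $T$, and we show that this forces all three quantities to be large.

We should be plain about what is not proved. The parameter $s$ in Theorem~\ref{thm:main} depends on $T$, and we have not decided whether $u$ or $S$ can be unbounded along a single flow. For a single flow we show only that the spectral gap can tend to zero (Proposition~\ref{prop:gap}), which is impossible when $\alpha\geq0$. We do not know whether \eqref{eq:pman} holds when the class of $\alpha$ is nef, or in our example when $1<a\leq2$. Our results also fall short of a description of the limits of the flow for arbitrary $\alpha$.

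All geometric quantities are the complex ones, so that $\Delta f=\Tr_\omega\ddb f$. The letter $C$ denotes constants that are independent of time and of the initial metric in the given family.

\section{Perelman type estimates for an arbitrary twist}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Put $V=\int_M\omega_0^n$. The following evolution equations are derived in \cite[Section 3]{CS}, and their derivation does not use the sign of $\alpha$:
\begin{equation}\label{eq:ev}
\begin{aligned}
(\del_t-\Delta)u&=u-\bar u,\qquad \bar u=V^{-1}\int_Mue^{-u}\omega^n,\\
(\del_t-\Delta)\Delta u&=\Delta u-|\nabla\overline\nabla u|^2,\\
(\del_t-\Delta)|\nabla u|^2&=|\nabla u|^2-\alpha(\nabla u,\overline\nabla u)-|\nabla\nabla u|^2-|\nabla\overline\nabla u|^2.
\end{aligned}
\end{equation}
Since $|\nabla\overline\nabla u|^2\geq(\Delta u)^2/n$, the maximum principle gives
\begin{equation}\label{eq:A}
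\Delta u\leq A,
\end{equation}
where $A\geq n$ is any upper bound for $\Delta u$ at $t=0$. Write
\[
\omega=\omega_0+\ddb\phi,\qquad \sup_M\phi=0,\qquad \omega^n=e^F\omega_0^n.
\]
Then $\del_tF=\Delta u\leq A$, and so $F\leq At$.

\begin{lem}\label{lem:osc}
We have $\phi\geq -C(1+t)$.
\end{lem}

\begin{proof}
We compare $\phi$ with the solution of an auxiliary Monge-Amp\`ere equation, a standard device in pluripotential theory. By Tian \cite{Tian} there is a $\gamma>0$ such that $\int_Me^{-\gamma\phi}\omega_0^n\leq C$. Fix $t$ and set
\[
h=2^{n+1}e^{At}e^{-\gamma(\phi+k)/2}.
\]
We can choose $0\leq k\leq C(1+t)$ so that $V^{-1}\int_Mh^2\omega_0^n\leq\frac14$. By Yau's theorem \cite{Yau} there is a smooth $\chi$ with
\[
(\omega_0+\ddb\chi)^n=(h+b)\,\omega_0^n,\qquad\omega_0+\ddb\chi>0,\qquad\sup_M\chi=0,
\]
where $b\in[\frac12,1]$ is a constant. The density $h+b$ is bounded in $L^2$, so Ko\l odziej's estimate \cite{Kol} gives $\chi\geq-C$.

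At a minimum point of $\phi-\chi/2$ we have $\omega\geq\frac12(\omega_0+\ddb\chi)$. Hence $e^{At}\geq e^F\geq2^{-n}h$ there, which forces $\phi>-k$ at that point. Since $\chi\leq0$, the minimum of $\phi-\chi/2$ is at least $-k$. Thus $\phi\geq-k-C$ on $M$.
\end{proof}

\begin{lem}\label{lem:u}
We have $|F|+|u|\leq C(1+t)$.
\end{lem}

\begin{proof}
The definition of $u$ gives
\begin{equation}\label{eq:uF}
u=F+\phi+u(0)+\log\left(V^{-1}\int_Me^{-\phi-u(0)}\omega_0^n\right).
\end{equation}
By Lemma~\ref{lem:osc} and the bound $F\leq At$, it is enough to bound $F$ from below.

Since $\del_t\omega=\ddb u$, the function $\int_t^{t+1}u\,dt'$ differs from $\phi(t+1)-\phi(t)$ by a constant. So \eqref{eq:uF} and Lemma~\ref{lem:osc} show that $\hat F=\int_t^{t+1}F\,dt'$ satisfies $\osc\hat F\leq C(1+t)$. The volume is constant, so $F(t+1)\geq0$ at some point, and $\del_tF\leq A$ implies that $\hat F\geq-A$ at that point. Therefore $\hat F\geq-C(1+t)$ everywhere. Using $\del_tF\leq A$ once more, $F(t)\geq\hat F-A$.
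\end{proof}

\begin{lem}\label{lem:metric}
We have $e^{-C(1+t)}\omega_0\leq\omega\leq e^{C(1+t)}\omega_0$.
\end{lem}

\begin{proof}
Let $\tilde\phi=\phi-V^{-1}\int_M\phi\,\omega_0^n$. On a time interval $[0,T]$, both $\tilde\phi$ and $\del_t\tilde\phi=u-V^{-1}\int_Mu\,\omega_0^n$ are bounded by $C(1+T)$. The Aubin-Yau inequality gives
\[
(\del_t-\Delta)\log\Tr_{\omega_0}\omega\leq1+B\,\Tr_\omega\omega_0,
\]
where $B$ depends on $\alpha$ and on the curvature of $\omega_0$. So $Q=\log\Tr_{\omega_0}\omega-(B+1)\tilde\phi$ satisfies
\[
(\del_t-\Delta)Q\leq-\Tr_\omega\omega_0+C(1+T).
\]
If the maximum of $Q$ on $M\times[0,T]$ occurs at a positive time, then $\Tr_\omega\omega_0\leq C(1+T)$ at that point, and hence
\[
\Tr_{\omega_0}\omega\leq e^F(\Tr_\omega\omega_0)^{n-1}\leq e^{C(1+T)}
\]
there. In all cases $Q\leq C(1+T)$, which is the upper bound. The lower bound then follows from the lower bound for $F$.
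\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $T$. On $[0,T]$ we have $|u|\leq U$ and $\alpha\geq-\Lambda\omega$, with $U=C(1+T)$ and $\Lambda=e^{C(1+T)}$. Let
\[
Q=-\Delta u+2|\nabla u|^2+(\Lambda+2)u^2.
\]
From \eqref{eq:ev} and $|\bar u|\leq U$ we get
\[
(\del_t-\Delta)Q\leq-\Delta u-\frac1n(\Delta u)^2-2|\nabla u|^2+4(\Lambda+2)U^2.
\]
If the maximum of $Q$ occurs at a positive time, it follows that $|\Delta u|+|\nabla u|^2\leq C\Lambda U^2$ at that point. Hence $Q\leq C\Lambda U^2$ on $M\times[0,T]$. Together with \eqref{eq:A} this bounds $|\nabla u|^2$ and $|\Delta u|$ by $e^{C(1+T)}$. The bound on $u$ is Lemma~\ref{lem:u}.
\end{proof}

\section{The rotationally symmetric flow}\label{sec:sym}

From now on $M=\CP^1$ and $\alpha=(1-a)\omega_{FS}$, with $a>2$. Put $x=\log|z|^2$ and $\theta=\arg z$, so that $\ddb f=f''\,dx\wedge d\theta$ for a function $f(x)$. Then
\[
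\alpha=-\psi''\,dx\wedge d\theta,\qquad\psi(x)=2(a-1)\log\cosh(x/2).
\]
We will use that $\psi'=(a-1)\tanh(x/2)$, and that
\begin{equation}\label{eq:psi}
\psi(x)\geq(a-1)x-C_0,\qquad C_0=2(a-1)\log2.
\end{equation}

A rotationally symmetric metric in $2\pi c_1(M)-[\alpha]$ has the form $w(x)\,dx\wedge d\theta$ with $\int_\R w\,dx=2a$. Smoothness at the poles means that near $x=\pm\infty$ the product $e^{\pm x}w$ is a smooth positive function of $e^{\mp x}$. In particular $(\log w)_x\to\mp1$ as $x\to\pm\infty$. The flow preserves the symmetry, and it reads
\[
w_t=(\log w)_{xx}+w-\psi''.
\]
Define the moment map
\[
y(x,t)=-a+\int_{-\infty}^xw(x',t)\,dx',
\]
which increases from $-a$ to $a$. Integrating the equation for $w$ from $-\infty$, we obtain
\begin{equation}\label{eq:y}
y_t=\frac{y_{xx}}{y_x}+y-\psi'.
\end{equation}
The quantities that we wish to estimate are determined by
\begin{equation}\label{eq:dict}
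u_x=y_t=(\log w)_x+y-\psi',\qquad|\nabla u|^2=\frac{u_x^2}{w},\qquad Sw=\psi''-(\log w)_{xx}.
\end{equation}

We need two supersolutions of \eqref{eq:y}, and we construct them together. In the first case let $\beta=(a-2)/2$ and $I=[0,\infty)$. In the second case let $\beta=-a$ and $I=\R$. In both cases $b=a-\beta>2$, so we can fix $\kappa\in(0,1)$ with
\[
\gamma:=b-1-\kappa>b/2>1.
\]
Define
\[
p(x)=e^{\psi(x)-(\beta+\kappa)x},\qquad E(x)=\int_{\inf I}^xp(x')\,dx'.
\]
As $x\to\infty$, $p$ is asymptotic to a multiple of $e^{\gamma x}$, so $p/E\to\gamma$. In the second case $p$ is asymptotic to a multiple of $e^{(1-\kappa)x}$ as $x\to-\infty$, so $E$ is finite.

\begin{lem}\label{lem:barrier}
There are constants $\xi,L>0$ such that the function
\[
Y(x,t)=\beta+\frac{b\,E(x)}{E(x)+e^{L+\xi t}}
\]
satisfies $Y_x>0$ and $Y_t>Y_{xx}/Y_x+Y-\psi'$ on $I\times[0,\infty)$.
\end{lem}

\begin{proof}
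Write $D=E+e^{L+\xi t}$. Then $Y_x=bpe^{L+\xi t}/D^2>0$, and
\[
\frac{Y_{xx}}{Y_x}=\psi'-\beta-\kappa-\frac{2p}{D},\qquad Y_t\geq-\frac{b\xi E}{D}.
\]
It follows that
\[
Y_t-\frac{Y_{xx}}{Y_x}-Y+\psi'\geq\kappa+\frac{2p-b(1+\xi)E}{D}.
\]
Choose $\xi>0$ with $b(1+\xi)<2\gamma$. The numerator on the right is then positive for $x$ larger than some $x_*$. For $x\leq x_*$ the right hand side is at least $\kappa-b(1+\xi)E(x_*)e^{-L}$, which is positive if $L$ is large.
\end{proof}

Denote the two barriers by $Y^0$ and $Y^1$ respectively. Locally uniformly in $t$, both satisfy $a-Y=O(e^{-\gamma x})$ as $x\to\infty$, and $Y^1+a$ is comparable to $e^{(1-\kappa)x}$ as $x\to-\infty$. For a smooth flow, on the other hand, $a-y$ is comparable to $e^{-x}$ at $+\infty$, and $y+a$ is comparable to $e^x$ at $-\infty$. So on any bounded time interval, the barriers lie strictly above $y$ near the infinite ends of $I$.

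We can now define the initial metrics. Let $\omega^0$ and $\omega^1$ have moment maps
\[
y^0(x,0)=\frac a2\left(\tanh\frac{x-K}2+\tanh\frac{x+K}2\right),\qquad y^1(x,0)=a\tanh\frac{x-K}2,
\]
where $K>0$ is large. These are smooth K\"ahler metrics, since they are convex combinations of pullbacks of $a\,\omega_{FS}$ by dilations. Write $y^s(x,t)$ for the moment map of the flow starting from $(1-s)\omega^0+s\omega^1$.

\begin{prop}\label{prop:compare}
If $K$ is sufficiently large, then there are constants $\sigma,\xi_1,t_0>0$ for which the following hold.
\begin{itemize}
\item[({\it i})] $y^0(0,t)=0$ and $y^1(0,t)+a\leq Ce^{-\xi_1t}$ for all $t\geq0$.
\item[({\it ii})] $y^s(x,t)\leq a-2$ for all $s\in[0,1]$, $t\geq t_0$ and $x\leq\sigma t$.
\end{itemize}
\end{prop}

\begin{proof}
The involution $z\mapsto1/z$ preserves $\alpha$ and $\omega^0$. So $y^0(\cdot,t)$ is odd for all $t$, and $y^0(0,t)=0$.

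Next we claim that $y^0<Y^0$ on $[0,\infty)$ and $y^1<Y^1$ on $\R$. At $t=0$, for every $K>0$, we have
\[
a-y^j\geq\tfrac a2e^{-x}\quad(x\geq0,\ j=0,1),\qquad y^1+a\leq2ae^x\quad(x\leq0).
\]
Hence the claim holds at $t=0$ outside a compact interval that does not depend on $K$. On that interval $y^0\to0<\beta\leq Y^0$ and $y^1\to-a<Y^1$ uniformly as $K\to\infty$. So the claim holds at $t=0$ once $K$ is large.

Suppose that it fails at a later time. We have $y^0(0,t)<Y^0(0,t)$, and the infinite ends were dealt with above. So there is a first point of contact in the interior of $I$. At this point
\[
y=Y,\qquad y_x=Y_x,\qquad y_{xx}\leq Y_{xx},\qquad y_t\geq Y_t,
\]
which contradicts \eqref{eq:y} and Lemma~\ref{lem:barrier}. This proves the claim, and evaluating $Y^1$ at $x=0$ completes the proof of ({\it i}).

For ({\it ii}), note that $d=y^s-y^0$ is non-positive at $t=0$, and tends to zero as $|x|\to\infty$, locally uniformly in $t$. Suppose that $e^{-2t}d$ has a positive maximum on $\R\times[0,T]$. At that point $d_t\geq2d>0$, $y^s_x=y^0_x$ and $d_{xx}\leq0$. But then \eqref{eq:y} gives $d_t\leq d$, a contradiction. Thus $y^s\leq y^0$ for all time.

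Finally, with the constants belonging to $Y^0$, we have $Y^0\leq\beta+Ce^{\gamma x-\xi t}$ for $x\geq0$. Take $\sigma=\xi/(2\gamma)$. Since $\beta<a-2$, we get $y^s(\sigma t,t)<Y^0(\sigma t,t)\leq a-2$ for large $t$. This proves ({\it ii}), because $y^s$ is increasing in $x$.
\end{proof}

We fix $K$ from now on. Before turning to the main theorem, we record a consequence for a single flow. When $\alpha\geq0$, the bound on $u$ in \eqref{eq:pman} and the weighted Poincar\'e inequality \cite[Lemma 3.1]{CS} keep the first positive eigenvalue $\lambda_1$ of $-\Delta$ away from zero. This fails here.

\begin{prop}\label{prop:gap}
Along the flow starting from $\omega^0$ we have $\lambda_1\leq(2\sigma t)^{-1}$ for $t\geq t_0$.
\end{prop}

\begin{proof}
Let $f$ be the odd function of $x$ that equals $\min\{x/(\sigma t),1\}$ for $x\geq0$. It has mean zero, and $\int_M|\nabla f|^2\omega=2\pi\int_\R f_x^2\,dx=4\pi/(\sigma t)$. By Proposition~\ref{prop:compare} and symmetry, $\int_{|x|\geq\sigma t}w\,dx\geq4$. So $\int_Mf^2\omega\geq8\pi$.
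\end{proof}

\section{The failure of Perelman's estimates}\label{sec:fail}

In this section we prove Theorem~\ref{thm:main}. We drop the superscript $s$, and all estimates are uniform in $s$. Proposition~\ref{prop:compare}({\it ii}) and \eqref{eq:psi} give
\begin{equation}\label{eq:slope}
\int_0^x(\psi'-y)\,dx'\geq x-C_0\qquad\text{for }0\leq x\leq\sigma t,\ t\geq t_0.
\end{equation}
Set $\nu=e^{-u}w$. By the normalization of $u$ and by \eqref{eq:dict},
\begin{equation}\label{eq:nu}
\int_\R\nu\,dx=2a,\qquad(\log\nu)_x=\psi'-y.
\end{equation}

The first step is to show that both $\nu$ and $w$ are exponentially small on the equator. For $w$ this does not follow from the estimate for $\nu$, since we have no good bound on $u$. Instead we average in time.

\begin{lem}\label{lem:neck}
For large $T$ and all $s\in[0,1]$,
\[
\nu(0,T)\leq Ce^{-\sigma T},\qquad w(0,T)\leq Ce^{-\sigma T/2}.
\]
\end{lem}

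\begin{proof}
By \eqref{eq:slope} and \eqref{eq:nu}, we have $\nu(x,T)\geq\nu(0,T)e^{x-C_0}$ for $0\leq x\leq\sigma T$. Integrating over $[\sigma T-1,\sigma T]$ gives the first estimate.

For the second, let $\ell=4a$ and $X=\sigma(T-\ell)-1$. For $x\in[X,X+1]$ and $t\in[T-\ell,T]$, equations \eqref{eq:dict} and \eqref{eq:slope} give
\[
\log w(x,t)-\log w(0,t)\geq\frac{\del}{\del t}\int_0^xy\,dx'+x-C_0.
\]
Since $|y|<a$, the average over $t\in[T-\ell,T]$ of the first term on the right is at least $-2ax/\ell=-x/2$. By Jensen's inequality, $\int_X^{X+1}\log w\,dx\leq\log(2a)$ at every time. Averaging in both $x$ and $t$, we therefore obtain
\[
\frac1\ell\int_{T-\ell}^T\log w(0,t)\,dt\leq-\frac X2+C_0+\log(2a).
\]
Finally $\del_t\log w=\Delta u\leq A$ by \eqref{eq:A}, so $\log w(0,T)$ exceeds the left hand side by at most $A\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
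Fix $0<c_1<\min\{\xi_1,\sigma/2\}$. For large $T$, put $m=e^{-c_1T}$. The quantity
\[
\int_{-\infty}^0w(x,T)\,dx=y^s(0,T)+a
\]
depends continuously on $s$. By Proposition~\ref{prop:compare}({\it i}) it equals $a$ when $s=0$, and it is less than $m$ when $s=1$. We choose $s$ so that it equals $m$, and we work at time $T$ from now on. By Lemma~\ref{lem:neck}, if $T$ is large then
\begin{equation}\label{eq:m}
2w(0)<m\leq\tfrac14.
\end{equation}
For $x\leq0$ we have $y\leq-a+m$ and $\psi'>-(a-1)$. Hence
\begin{equation}\label{eq:left}
\psi'-y\geq1-m\geq\tfrac34\qquad\text{for }x\leq0.
\end{equation}

We begin with the Ricci potential. By \eqref{eq:nu} and \eqref{eq:left}, we have $\nu(x)\leq\nu(0)e^{3x/4}$ for $x\leq0$. Using Lemma~\ref{lem:neck},
\[
m=\int_{-\infty}^0e^u\nu\,dx\leq Ce^{\sup u}e^{-\sigma T}.
\]
It follows that
\begin{equation}\label{eq:lowu}
\sup_Mu\geq(\sigma-c_1)T-C.
\end{equation}

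Next we consider the scalar curvature. The function $we^{-x/2}$ tends to zero as $x\to-\infty$, so it attains a maximum on $(-\infty,0]$. If it did so at $x=0$, we would have $m\leq2w(0)$, contrary to \eqref{eq:m}. So there is a point $x_1<0$ with
\[
(\log w)_x(x_1)=\tfrac12.
\]
Integrating the last identity in \eqref{eq:dict} from $-\infty$ gives
\begin{equation}\label{eq:GB}
\int_{-\infty}^xSw\,dx'=\psi'(x)+a-(\log w)_x(x).
\end{equation}
At $x=x_1$ the right hand side is greater than $\frac12$. Since $\int_{-\infty}^{x_1}w\,dx\leq m$, we conclude that
\begin{equation}\label{eq:lowS}
\sup_MS\geq\frac1{2m}.
\end{equation}

It remains to treat the gradient. From \eqref{eq:dict} and \eqref{eq:left} we get $u_x(x_1)\leq-\frac14$. Moreover $S=1-\Delta u\geq-A$ by \eqref{eq:A}, and $\psi'\leq0$ for $x\leq0$. So \eqref{eq:GB} shows that $(\log w)_x\leq a+A$ for $x\leq0$. Hence $w(x)\geq w(x_1)e^{-(a+A)(x_1-x)}$ for $x\leq x_1$, and integrating this gives $w(x_1)\leq(a+A)m$. Therefore
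\begin{equation}\label{eq:lowgrad}
|\nabla u|^2(x_1)=\frac{u_x(x_1)^2}{w(x_1)}\geq\frac1{16(a+A)m}.
\end{equation}
Since $\sigma-c_1>c_1$, the theorem follows from \eqref{eq:lowu}, \eqref{eq:lowS} and \eqref{eq:lowgrad}, with $c=c_1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typeI}]
Choose any K\"ahler metric $\omega_N$ on $N$. It is a stationary solution of \eqref{eq:flow} for the twisting form $\alpha_N=\Ric(\omega_N)-\omega_N$. On $\CP^1\times N$, with the twisting form $(1-a)\omega_{FS}+\alpha_N$, the flow from $(1-s)\omega^0+s\omega^1+\omega_N$ is therefore the product of the flow above with $\omega_N$. Passing to the product adds $\dim N$ to $S$. Since $\tilde S=S/(1-\tau)$ and $e^t=(1-\tau)^{-1}$, the lower bound follows from Theorem~\ref{thm:main} and the upper bound from Theorem~\ref{thm:upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985).

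\bibitem{Cas} J.-B. Cast\'eras, \emph{A mean field type flow II: existence and convergence}, Pacific J. Math. 276 (2015).

\bibitem{CLT} J. Chu, M.-C. Lee and L.-F. Tam, \emph{K\"ahler manifolds and mixed curvature}, arXiv:2009.06297.

\bibitem{CS} T. C. Collins and G. Sz\'ekelyhidi, \emph{The twisted K\"ahler-Ricci flow}, J. Reine Angew. Math. 716 (2016); arXiv:1207.5441.

\bibitem{Dj} Z. Djadli, \emph{Existence result for the mean field problem on Riemann surfaces of all genuses}, Commun. Contemp. Math. 10 (2008).

\bibitem{GT} G. Giesen and P. M. Topping, \emph{Ricci flows with bursts of unbounded curvature}, Comm. Partial Differential Equations 41 (2016).

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler-Ricci flow}, arXiv:1306.4089.

\bibitem{JS1} W. Jian and J. Song, \emph{Type I estimates for the K\"ahler-Ricci flow I}, arXiv:2609.39620.

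\bibitem{JS2} W. Jian and J. Song, \emph{Type I estimates for the K\"ahler-Ricci flow II}, arXiv:2610.22941.

\bibitem{Koi} N. Koiso, \emph{On rotationally symmetric Hamilton's equation for K\"ahler-Einstein metrics}, Adv. Stud. Pure Math. 18-I (1990).

\bibitem{Kol} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem{ST} N. Sesum and G. Tian, \emph{Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu 7 (2008).

\bibitem{Tian} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).

\bibitem{TZ} G. Tian and X. Zhu, \emph{Convergence of the K\"ahler-Ricci flow on Fano manifolds}, J. Reine Angew. Math. 678 (2013).

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

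\end{thebibliography}

\end{document}
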